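# A short proof of non-uniqueness and non-unique ergodicity for SQG driven by derivatives of space-time white noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Hofmanová, Luo, Zhu and Zhu on the surface quasi-geostrophic (SQG) equation driven by $\Lambda^\alpha\xi$, $\alpha<1/4$. It uses an explicit formula for the nonlinearity and a deterministic iteration with a single inductive inequality. No renormalization or compactness argument is needed. The proof also allows initial data in $C^\eta$ for every $\eta>-1/2$, and its stationary solutions are probabilistically strong and mixing.

## 1. Introduction

On $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$ consider
$$
d\theta+(u\cdot\nabla\theta+\nu\Lambda^\gamma\theta)\,dt=\Lambda^\alpha dB,\qquad u=\nabla^\perp\Lambda^{-1}\theta. \tag{1}
$$
Here $\Lambda=(-\Delta)^{1/2}$, $\nabla^\perp=(-\partial_2,\partial_1)$, and $B$ is a cylindrical Wiener process on mean-zero $L^2$, so that $\xi=\partial_tB$ is space-time white noise.

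Let $\Delta_q$, $q\ge0$, be the Littlewood–Paley blocks for mean-zero distributions, with spectra in $2^{q-1}\le|k|\le2^{q+1}$. We write $C^s=B^s_{\infty,\infty}$ and $\mathcal B^s=B^s_{\infty,1}$, so that $\mathcal B^s\subset C^s\cap\dot H^s$.

We use the definitions of [HLZZ].

- A *solution* is an adapted process with paths in $L^2_{\rm loc}\dot H^{-1/2}\cap C\mathcal B^{-1}$ that satisfies (1) integrated in time and tested against smooth functions. The nonlinearity is the continuous extension of $u\cdot\nabla\theta$ to $\dot H^{-1/2}$, usually written as a commutator.
- A solution on $\mathbb R$ is *stationary* if the law of $(\theta,B)$ is invariant under the shifts $S_t(\theta,B)=(\theta(\cdot+t),B(\cdot+t)-B(t))$.
- It is *ergodic* if, in addition, every shift-invariant Borel set of paths has probability $0$ or $1$.

**Theorem.** *Let $\nu\ge0$, $\gamma\in[0,3/2)$ and $\alpha\in[0,1/4)$. Fix $\beta\in(1+2\alpha,2-2\alpha)$ and put $s_0=\max(-\frac12,\beta-2)$. One may always take $\beta=\frac32$, $s_0=-\frac12$.*

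**(A)** *Let $\eta>s_0$, and let $\theta_0\in C^\eta$ have mean zero and be independent of $B$. There is a continuum of solutions on $[0,\infty)$ with $\theta(0)=\theta_0$, adapted to the filtration of $\theta_0$ and $B$. Their laws at each time $t>0$ are non-Gaussian and pairwise distinct.*

**(B)** *For two-sided $B$ there is a continuum of stationary solutions that are mixing, hence ergodic, and adapted to the increments of $B$. Their laws at each time are non-Gaussian and pairwise distinct.*

**(C)** *Let $Z$ solve $dZ=-\Lambda^\beta Z\,dt+\Lambda^\alpha dB$, with $Z(0)=\theta_0$ in case (A) and $Z$ stationary in case (B). There is $\rho>0$, depending only on $\nu,\gamma,\alpha,\beta,\eta$, such that for every $\delta>0$ the following norms over $[T,T+1]$ are almost surely finite:*
$$
\|\theta\|_{L^\infty\mathcal B^{-1/2}},\qquad \|\theta\|_{C\mathcal B^{-1/2-\delta}},\qquad \|\theta-Z\|_{C^{1/2}\mathcal B^{-1-\delta}},\qquad \|\theta\|_{C\mathcal B^{-1/2+\rho}}.
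$$
*In case (A) we take $T\ge0$, and $T\geq1$ for the last norm.*

*Let $1\le p<\infty$, and in case (A) assume $\mathbf E\|\theta_0\|_{C^\eta}^p<\infty$. Then these norms are bounded in $L^p(\Omega)$ uniformly in $T$. Moreover, given $\delta,\varepsilon>0$, the solutions can be chosen so that*
$$
\sup_T\mathbf E\,\|\theta-Z-h\|^p_{C([T,T+1];\mathcal B^{-1/2-\delta})}\le\varepsilon^p ,
$$
*where $h=0$ in case (A), and $h$ is any prescribed smooth mean-zero function of $x$ in case (B).*

### Previous results

Hofmanová, Luo, Zhu and Zhu [HLZZ, Theorems 1.2, 7.1, 8.5] proved, for the same $\nu,\gamma,\alpha$, that there are infinitely many non-Gaussian probabilistically strong solutions when $\eta>1/2$, and infinitely many non-Gaussian ergodic stationary solutions. Part (C) gives their quantitative estimates; Section 5 makes the comparison.

I know of no other proof of their theorem. The earlier paper [HZZ] treats noise that is white only in space. The result of Bechtold, Lange and Wichmann [BLW] for general additive noise requires a much smoother stochastic convolution than (1) has. See [DY] for a recent survey. Convex integration for SQG goes back to Buckmaster, Shkoller and Vicol [BSV]. The three stochastic constructions just cited build on the scheme of Cheng, Kwon and Li [CKL].

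### What is new

The proof in [HLZZ] constructs a Wick product and propagates ten moment estimates along super-exponential frequencies. It imports the oscillation estimate of [CKL] and needs a multiscale Fourier decomposition for the interaction with the noise. It ends with Krylov–Bogoliubov and Krein–Milman arguments. Three observations replace these steps.

1. **The nonlinearity is a second derivative of an integral of squares** (Lemma 1). All bilinear estimates then follow from linear bounds on the Poisson semigroup. The noise–noise and noise–wave interactions become geometric series.
2. **The residual is one complex-valued function.** Each step adds one plane wave, which projects the residual onto a half-plane up to a small error, and four consecutive projections give zero. We mollify only the amplitude, after taking its square root. The frequencies grow geometrically, and there is one inductive inequality.
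3. **The iteration does not depend on the size of the data.** It is a fixed, causal, translation-invariant map. Adaptedness, moments, stationarity and ergodicity are therefore inherited from the noise.

The range $\eta>-1/2$ in (A), and the mixing and probabilistic strength in (B), go beyond [HLZZ] at no extra cost.

Several ideas are borrowed. The process $Z$ with artificial damping is from [HLZZ]. Switching on waves at dyadic times, and reading non-Gaussianity from a low mode, follow [HZZ, HLZZ]. The modulated plane waves are those of [CKL], and adding one at a time is Nash's device [N]. The double-divergence structure of SQG was used by Isett and Ma [IM1, IM2]. Lemma 1 is an explicit form of that structure, in the spirit of the classical description of SQG by harmonic extension [HPGS].

Beyond elementary facts we use Bernstein's inequalities, Kolmogorov's continuity criterion, and Cramér's theorem [C]: if a sum of two independent real random variables is Gaussian, then both are Gaussian, possibly degenerate.

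## 2. The nonlinearity

Identify a frequency $k\in\mathbb R^2$ with $k_1+ik_2\in\mathbb C$. A dot still denotes the Euclidean product. Let $\mathcal H=(\partial_1+i\partial_2)\Lambda^{-1}$, which has symbol $ik/|k|$. Define
$$
U_y=e^{-y\Lambda}\mathcal H,\qquad Q(f,g)=\int_0^\infty U_yf\;U_yg\;dy,
$$
$$
\mathcal LR=\tfrac12\operatorname{Im}\big[(\partial_1-i\partial_2)^2R\big],\qquad \mathcal A=2i\,\mathcal H^2\Lambda^{-2}.
$$
Since $(\partial_1-i\partial_2)^2\mathcal H^2=\Lambda^2$, every real mean-zero $f$ satisfies
$$
\mathcal L\mathcal H^2f=0,\qquad \mathcal L\mathcal Af=f. \tag{2}
$$

**Lemma 1.** *The symmetric bilinear map $Q:\dot H^{-1/2}\times\dot H^{-1/2}\to L^1$ is bounded, and for real $\theta\in\dot H^{-1/2}$,*
$$u\cdot\nabla\theta=\mathcal LQ(\theta,\theta).$$

*Proof.* By Plancherel, $\int_0^\infty\|U_yf\|_{L^2}^2\,dy=\frac12\|\Lambda^{-1/2}f\|_{L^2}^2$. Boundedness follows by Cauchy–Schwarz. It therefore suffices to treat a trigonometric polynomial $\theta=\sum\theta_ke^{ik\cdot x}$.

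In $u\cdot\nabla\theta$, the coefficient of $\theta_k\theta_le^{i(k+l)\cdot x}$ is $-\operatorname{Im}(\bar kl)/|k|$. Its symmetrization in $k,l$ is
$$
\frac{(|k|^2-|l|^2)\operatorname{Im}(\bar kl)}{2|k||l|(|k|+|l|)}=\frac12\operatorname{Im}\frac{(\bar k+\bar l)^2\,kl}{|k||l|(|k|+|l|)}.
$$
The last fraction is the symbol of $(\partial_1-i\partial_2)^2Q$. It is even under $(k,l)\mapsto(-k,-l)$. For real $\theta$, taking its imaginary part therefore amounts to taking the imaginary part of the output. ∎

Fix $\sigma\in(0,1/2)$. For a compact time interval $I$, let $[f]_I$ be the $\sigma$-Hölder seminorm of $f$ on $I\times\mathbb T^2$, jointly in $(t,x)$. For $\lambda\ge1$ put
$$
\|f\|_{I,\lambda}=\sup_{I\times\mathbb T^2}|f|+\lambda^{-\sigma}[f]_I .
$$
This norm is submultiplicative, and it decreases when $\lambda$ grows or $I$ shrinks. Also $\|e^{ik\cdot x}\|_{I,\lambda}\lesssim1$ for $|k|\le2\lambda$.

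In the next two lemmas, $\|\cdot\|$ is any one of these norms or the supremum norm. We say that $f$ *has frequency* $\lambda$ if its spatial spectrum lies in $\lambda/2\le|k|\le2\lambda$. We write $m(D/\lambda)$ for the multiplier with symbol $m(k/\lambda)$.

**Lemma 2.** *Let $m$ be smooth on $\Gamma=\{1/4\le|\zeta|\le4\}$.*

*(a) If $f$ has frequency $\lambda$, then $\|m(D/\lambda)f\|\lesssim\|m\|_{C^2(\Gamma)}\|f\|$.*

*(b) Let $k\in\mathbb Z^2$ with $|k|=\lambda$, and let $a$ have spectrum in $\{|l|\le\mu\}$, where $0<\mu\le\lambda/4$. Then*
$$
m(D/\lambda)(ae^{ik\cdot x})=\big(m(k/\lambda)\,a+b\big)e^{ik\cdot x},\qquad \|b\|\lesssim\frac\mu\lambda\,\|m\|_{C^2(\Gamma)}\|a\|.
$$

*Proof.* Let $\tilde m$ be supported in $|\zeta|\le4$. By Cauchy–Schwarz and Plancherel, its inverse Fourier transform has $L^1(\mathbb R^2)$ norm $\lesssim\|\tilde m\|_{H^2}\lesssim\|\tilde m\|_{C^2}$. Our norms are invariant under spatial translations, so every dilate of $\tilde m(D)$ has operator norm $\lesssim\|\tilde m\|_{C^2}$.

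For (a), let $\tilde m$ be $m$ times a fixed annular cutoff. For (b), we have $b=\tilde m(D/\mu)a$ with
$$\tilde m(\zeta)=\chi(\zeta)\big[m((k+\mu\zeta)/\lambda)-m(k/\lambda)\big],$$
where $\chi$ is a fixed cutoff equal to $1$ on $|\zeta|\le1$ and supported in $|\zeta|\le2$. The mean value theorem and the chain rule give $\|\tilde m\|_{C^2}\lesssim(\mu/\lambda)\|m\|_{C^2(\Gamma)}$. ∎

**Lemma 3.** *(a) If $f$ and $g$ have frequencies $\lambda$ and $\lambda'$, then*
$$\|Q(f,g)\|\lesssim\frac{\|f\|\,\|g\|}{\lambda+\lambda'}.$$

*(b) Let $k,a$ be as in Lemma 2(b), and put $w=2\lambda^{1/2}a\cos(k\cdot x)$ and $\Pi=a^2\cos(2k\cdot x)$. Then*
$$
\big\|Q(w,w)-(k/\lambda)^2a^2-\mathcal H^2\Pi\big\|_{I,\lambda}\lesssim\frac\mu\lambda\,\|a\|_{I,\lambda}^2 .
$$

*Proof.* We have $U_y=m(D/\lambda)$ with $m(\zeta)=ie^{-y\lambda|\zeta|}\zeta/|\zeta|$, and $\|m\|_{C^2(\Gamma)}\lesssim e^{-y\lambda/5}$. By Lemma 2(a), $\|U_yf\,U_yg\|\lesssim e^{-y(\lambda+\lambda')/5}\|f\|\|g\|$. Integrating in $y$ proves (a).

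For (b), work in the norm $\|\cdot\|_{I,\lambda}$. Lemma 2(b), applied to $\pm k$, gives
$$
U_yw=-2\lambda^{1/2}e^{-y\lambda}\,\frac k\lambda\,a\sin(k\cdot x)+O\Big(\lambda^{1/2}e^{-y\lambda/5}\,\frac\mu\lambda\,\|a\|\Big).
$$
Square and integrate in $y$. Since $2a^2\sin^2(k\cdot x)=a^2-\Pi$, we obtain
$$Q(w,w)=(k/\lambda)^2(a^2-\Pi)+O\big(\tfrac\mu\lambda\|a\|^2\big).$$
Lemma 2(b), applied to $\pm2k$ and $a^2$, gives $\mathcal H^2\Pi=-(k/\lambda)^2\Pi+O(\frac\mu\lambda\|a\|^2)$. Subtract the two formulas. ∎

## 3. A deterministic solution map

In this section $0<\sigma<\min(\frac12,\frac32-\gamma)$. Constants depend only on $\sigma,\gamma,\nu$ unless indicated.

**Proposition 4.** *Let $z,f$ be real, mean-zero and defined for all $t\in\mathbb R$. Suppose that for every $T$,*
$$
K_T:=1+\|z\|_{C^\sigma([T-1,T+1];\,C^{-1/2+2\sigma})}+\|f\|_{C^\sigma([T-1,T+1];\,C^{-2+2\sigma})}<\infty .
$$
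*Let $N\geq1$ be an integer, and let $J=\mathbb R$ or $J=[0,\infty)$. There is a real weak solution $w$ of*
$$
(\partial_t+\nu\Lambda^\gamma)w+\mathcal LQ(z+w,z+w)=f\quad\text{on }J, \tag{3}
$$
*with $w(0)=0$ if $J=[0,\infty)$, that has the following properties.*

*(i) $w$ has no Fourier modes with $|k|\le1$.*

*(ii) On each $[T,T+1]\subset J$, and for every $\delta>0$,*
$$
\|w\|_{L^\infty\mathcal B^{-1/2}}\lesssim K_T,\qquad \|w\|_{C\mathcal B^{-1/2-\delta}}+\|w\|_{C^{1/2}\mathcal B^{-1-\delta}}\lesssim_\delta N^{-\delta}K_T .
$$
*If $J=\mathbb R$ or $T\ge1$, then also $\|w\|_{C\mathcal B^{-1/2+\rho}}\lesssim N^\rho K_T$, where $\rho\in(0,\sigma)$ depends only on $\sigma,\gamma,\nu$.*

*(iii) $w(t)$ is a measurable function of $(z,f)|_{(-\infty,t]}$. If $J=\mathbb R$, the map $(z,f)\mapsto w$ commutes with time translations.*

*Proof.* **Step 1: the construction.** Put $v_0=0$ and $R_0=\mathcal Af-Q(z,z)$. In any norm $\|\cdot\|_{I,\lambda}$ with $I\subset[T-1,T+1]$, Bernstein's inequality gives
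$$
\|\Delta_qz\|\lesssim K_T2^{q(1/2-\sigma)},\qquad \|\Delta_qf\|\lesssim K_T2^{q(2-\sigma)} . \tag{4}
$$
Since $2^q+2^{q'}\ge2^{(q+q')/2}$, Lemmas 2(a) and 3(a) yield
$$
\|R_0\|\lesssim K_T\sum_q2^{-q\sigma}+K_T^2\sum_{q,q'}2^{-(q+q')\sigma}\lesssim K_T^2 . \tag{5}
$$

Let $L\in\sqrt2\,\mathbb N$ be a large constant, to be fixed in Step 2, with $L\ge16$ and $L^\sigma\ge2$. Set
$$
\lambda_j=NL^j,\qquad \mu_j=\lambda_j/\sqrt L,\qquad k_j=\lambda_je^{ij\pi/4}.
$$
Then $k_j\in\mathbb Z^2$, because $Le^{i\pi/4}$ is a Gaussian integer, and $(k_j/\lambda_j)^2=i^j$. Let $t_j=2^{-j}$ if $J=[0,\infty)$, and $t_j=-\infty$ if $J=\mathbb R$.

Let $\varphi$ be a smooth probability density on $\mathbb R$ that is positive exactly on $(0,1)$. Let $\psi$ be a Schwartz probability density on $\mathbb R^2$ whose Fourier transform is supported in the unit ball. Put $\phi_j(t,x)=\mu_j^3\varphi(\mu_jt)\psi(\mu_jx)$. For $j\ge1$ define
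$$
r_j=\big(\operatorname{Re}(i^{-j}R_{j-1})\big)_+,\qquad a_j=\phi_j*\big(\mathbf 1_{\{t>t_j\}}\sqrt{r_j}\big),\qquad w_j=2\lambda_j^{1/2}a_j\cos(k_j\cdot x),
$$
$$
v_j=v_{j-1}+w_j,\qquad R_j=R_{j-1}-i^ja_j^2-E_j, \tag{6}
$$
where, with $\Pi_j=a_j^2\cos(2k_j\cdot x)$,
$$
E_j=\big[Q(w_j,w_j)-i^ja_j^2-\mathcal H^2\Pi_j\big]+2Q(v_{j-1},w_j)+2Q(z,w_j)+\mathcal A(\partial_t+\nu\Lambda^\gamma)w_j .
$$
The amplitude $a_j$ is real and smooth, with spectrum in $|l|\le\mu_j\le\lambda_j/4$. So $w_j$ has frequency $\lambda_j$. By (2) and induction,
$$
(\partial_t+\nu\Lambda^\gamma)v_j+\mathcal LQ(z+v_j,z+v_j)+\mathcal LR_j=f . \tag{7}
$$

**Step 2: the inductive inequality.** Fix $t\in[T,T+1]$ in the interior of $J$. Let $n\ge1$ be the least index with $t_n<t$. Thus $n=1$ if $J=\mathbb R$ or $t\ge1$. Write
$$
I_j=[t-4^{-j},t],\qquad \|\cdot\|_j=\|\cdot\|_{I_j,\lambda_j},\qquad |\cdot|_j=\sup_{I_j\times\mathbb T^2}|\cdot| .
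$$
By (5) there is $C_0\ge1$, depending only on $\sigma$, with $\|R_0\|_0\le2^{-11}C_0^2K_T^2$. We claim that if $L$ is large, then
$$
\|R_j\|_j\le d_j^2\quad\text{for all }j\ge n-1,\qquad\text{where } d_j=2^{n-j}C_0K_T. \tag{8}
$$

Up to time $t$ we have $a_j=0$ for $j<n$, hence $v_{n-1}=0$ and $R_{n-1}=R_0$. This proves (8) for $j=n-1$.

Let $j\ge n$ and assume (8) for the indices $n-1,\dots,j-1$. Estimates (9)–(11) below then also hold with $j$ replaced by any $l\in[n,j]$. We write $o(1)$ for quantities that tend to $0$ as $L\to\infty$, at a rate depending only on $\sigma,\gamma,\nu$.

*The amplitude.* Since $\mu_j\ge4^j$, the values of $a_j$ on $I_j$ involve $r_j$ only on $I_{j-1}$. There $\sqrt{r_j}\le d_{j-1}=2d_j$, so $|\nabla_{t,x}^ma_j|_j\lesssim\mu_j^md_j$ for $m\le2$. Using $\int\phi_j=1$ for the first bound and interpolation for the others, we get
$$
|a_j|_j^2\le|R_{j-1}|_{j-1},\qquad [a_j^2]_{I_j}\lesssim\mu_j^\sigma d_j^2,\qquad \|a_j\|_j+\mu_j^{-1}\|\partial_ta_j\|_j\lesssim d_j . \tag{9}
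$$
In particular $\|w_j\|_j\lesssim\lambda_j^{1/2}d_j$.

If $j>n$, the indicator in the definition of $a_j$ equals $1$ on $I_{j-1}$. Indeed, for $J=[0,\infty)$ we have $t-4^{1-j}>2^{-n}-4^{-n}\ge t_j$. On $I_{j-1}\times\mathbb T^2$, the function $\sqrt{r_j}$ is $\frac\sigma2$-Hölder with constant $\lambda_{j-1}^{\sigma/2}d_{j-1}$. Hence $|a_j-\sqrt{r_j}|_j\lesssim(\lambda_{j-1}/\mu_j)^{\sigma/2}d_j=L^{-\sigma/4}d_j$, and so
$$
|a_j^2-r_j|_j=o(1)\,d_j^2\qquad\text{if }j>n. \tag{10}
$$

*The error.* By Lemma 3(b), the bracket in $E_j$ has norm $\lesssim L^{-1/2}d_j^2$. Lemma 3(a), (4) and Lemma 2(a) bound the other three terms:
$$
\begin{aligned}
\|Q(v_{j-1},w_j)\|_j&\lesssim\sum_{n\le l<j}(\lambda_l/\lambda_j)^{1/2}d_ld_j\le d_j^2\sum_{m\ge1}(2L^{-1/2})^m\lesssim L^{-1/2}d_j^2,\\
\|Q(z,w_j)\|_j&\lesssim K_T\lambda_j^{1/2}d_j\sum_q\frac{2^{q(1/2-\sigma)}}{2^q+\lambda_j}\lesssim K_T\lambda_j^{-\sigma}d_j,\\
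\|\mathcal A(\partial_t+\nu\Lambda^\gamma)w_j\|_j&\lesssim\lambda_j^{-3/2}(\mu_j+\nu\lambda_j^\gamma)\,d_j\lesssim\lambda_j^{-\sigma}d_j .
\end{aligned}
$$
Since $1\le K_T\le2^jd_j$ and $2^j\lambda_j^{-\sigma}\le2L^{-\sigma}$, we conclude that
$$
\|E_j\|_j=o(1)\,d_j^2. \tag{11}
$$

*The seminorm of $R_j$.* By (6), (9), (11) and the inductive hypothesis,
$$
\lambda_j^{-\sigma}[R_j]_{I_j}\lesssim L^{-\sigma}d_{j-1}^2+L^{-\sigma/2}d_j^2+\|E_j\|_j=o(1)\,d_j^2 .
$$

*The supremum of $R_j$.* Suppose first that $j\le n+3$. By (6), (9) and (11), we have $|R_l|_l\le2|R_{l-1}|_{l-1}+o(1)d_l^2$ for $n\le l\le j$. At most four applications give
$$
|R_j|_j\le16\,|R_0|_0+o(1)\,d_j^2\le\big(\tfrac12+o(1)\big)d_j^2 .
$$

Now suppose that $j\ge n+4$. The map
$$P_l\zeta=\zeta-i^l\big(\operatorname{Re}(i^{-l}\zeta)\big)_+$$
is the projection of $\mathbb C$ onto a half-plane, so it is $1$-Lipschitz. Four consecutive maps remove, in some order, the positive and negative parts of $\operatorname{Re}\zeta$ and of $\operatorname{Im}\zeta$. Thus $P_jP_{j-1}P_{j-2}P_{j-3}=0$. By (6),
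$$R_l=P_lR_{l-1}+i^l(r_l-a_l^2)-E_l.$$
Therefore (10) and (11) give
$$
|R_j|_j\le\sum_{l=j-3}^j\big(|r_l-a_l^2|_l+|E_l|_l\big)=o(1)\,d_j^2 .
$$

In both cases $\|R_j\|_j\le(\frac12+o(1))d_j^2$. Fixing $L=L(\sigma,\gamma,\nu)$ large enough proves (8).

**Step 3: convergence.** For $j<n$, both $w_j$ and $\partial_tw_j$ vanish at time $t$, and $R_j(t)=R_0(t)$. For $j\ge n$, (8) and (9) give
$$
\|w_j(t)\|_\infty+\lambda_j^{-1}\|\partial_tw_j(t)\|_\infty\lesssim2^{n-j}K_T\lambda_j^{1/2},\qquad \|R_j(t)\|_\infty\lesssim4^{n-j}K_T^2 . \tag{12}
$$
If $J=[0,\infty)$, every $w_j$ vanishes near time $0$. Set $w=\sum_jw_j$. Since $w_j$ has frequency $\lambda_j\ge16$, property (i) holds, and $\|w_j\|_{\mathcal B^s}\lesssim_s\lambda_j^s\|w_j\|_\infty$.

Summing (12) gives $\|w(t)\|_{\mathcal B^{-1/2}}\lesssim K_T$. Dropping the factor $2^{n-j}\le1$ and interpolating in time gives, on $[T,T+1]$,
$$
\|w_j\|_{C\mathcal B^{-1/2-\delta}}+\|w_j\|_{C^{1/2}\mathcal B^{-1-\delta}}\lesssim_\delta\lambda_j^{-\delta}K_T .
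$$
This sums to the second bound in (ii). Define $\rho$ by $L^\rho=\sqrt2$, so that $\rho\le\sigma/2$. If $J=\mathbb R$ or $T\geq1$, then $n=1$ and $\|w_j\|_{C\mathcal B^{-1/2+\rho}}\lesssim2^{-j/2}N^\rho K_T$. This completes (ii).

For each $t$ in the interior of $J$, we have $v_j(t)\to w(t)$ in $\dot H^{-1/2}$ and $R_j(t)\to0$ in $L^\infty$. Both sequences are bounded uniformly on compact subsets of $J$. By Lemma 1 and dominated convergence, the time-integrated weak form of (7) converges to that of (3).

Finally, each step of the construction uses only spatial operators at a fixed time, continuous functions of values, and convolution over the past. The time derivative in $E_j$ falls on $\phi_j$. No parameter depends on $(z,f)$, and for $J=\mathbb R$ there is no indicator. This proves (iii). ∎

## 4. Proof of the theorem

We treat both cases together. In case (A), let $J=[0,\infty)$ and extend $B(t)=0$, $Z(t)=\theta_0$ to $t<0$. In case (B), let $J=\mathbb R$ and
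$$Z(t)=\int_{-\infty}^te^{-(t-s)\Lambda^\beta}\Lambda^\alpha\,dB_s.$$
In case (B), read $\theta_0=0$ and $\eta=\infty$ in the following standard estimate.

**Lemma 5.** *Let $0<\tau<1/2$ and $s+\beta\tau<\min(\eta,\frac\beta2-1-\alpha)$. Then*
$$\|Z\|_{C^\tau([T-1,T+1];\mathcal B^s)}\lesssim\|\theta_0\|_{C^\eta}+G_T,$$
*where $\sup_T\mathbf EG_T^p<\infty$ for every $p<\infty$.*

*Proof.* By Lemma 2(a), for $t,t'\ge0$ we have $\|e^{-t\Lambda^\beta}\Delta_q\theta_0\|_\infty\lesssim\|\Delta_q\theta_0\|_\infty$ and
$$\|(e^{-t\Lambda^\beta}-e^{-t'\Lambda^\beta})\Delta_q\theta_0\|_\infty\lesssim\min(1,2^{q\beta}|t-t'|)\,\|\Delta_q\theta_0\|_\infty.$$
Since $s+\beta\tau<\eta$, summing over $q$ handles the initial datum.

The stochastic convolution $Y$ has independent Ornstein–Uhlenbeck coordinates in the real Fourier basis. The coordinate at frequency $k$ has variance $\lesssim|k|^{2\alpha-\beta}$, and its increments have variance $\lesssim|k|^{2\alpha-\beta}\min(1,|k|^\beta|t-t'|)$. Hence, for $\tau<\tau'<1/2$,
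$$
\mathbf E|\Delta_q(Y(t)-Y(t'))(x)|^2\lesssim2^{2q(1+\alpha-\beta/2+\beta\tau')}|t-t'|^{2\tau'} .
$$
Take $\tau'$ close to $\tau$ and then $p$ large. Equivalence of Gaussian moments and Bernstein's inequality $\|\Delta_qY\|_\infty\lesssim2^{2q/p}\|\Delta_qY\|_{L^p}$ give
$$\mathbf E\|Y(t)-Y(t')\|_{\mathcal B^s}^p\lesssim|t-t'|^{p\tau'}.$$
Likewise $\mathbf E\|Y(t)\|^p_{\mathcal B^s}\lesssim1$. Kolmogorov's criterion finishes the proof. ∎

The condition $1+2\alpha<\beta<2-2\alpha$ says exactly that $\frac\beta2-1-\alpha>s_0$. We may therefore fix $0<\sigma<\min(\frac12,\frac32-\gamma)$ so small that Lemma 5 applies with $\tau=\sigma$ and $s=s_0+2\sigma$.

**The solutions.** Let $b(t)=\langle B(t),\cos x_2\rangle$. With $\varphi$ as in Section 3, put
$$
X(t)=\int_0^1\varphi(s)\,\sin^2\big(b(t-s)-b(t-s-1)\big)\,ds .
$$
This process is adapted and smooth, takes values in $[0,1]$, and has deterministic bounds on each derivative. In case (A) it vanishes for $t\le0$. For $c\in(0,1]$ set
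$$
g=h+cX(t)\cos x_1,\qquad z=Z+g,\qquad f=\Lambda^\beta Z-\nu\Lambda^\gamma z-\partial_tg .
$$
We have $s_0\ge-\frac12$, $s_0-\beta\ge-2$ and $s_0-\gamma\geq-2$. So Lemma 5 gives
$$
K_T\lesssim_h1+\|\theta_0\|_{C^\eta}+G_T, \tag{13}
$$
uniformly in $c$. Apply Proposition 4 pathwise and define
$$\theta=Z+g+w.$$
Adding (3) to the equation for $Z$ and using Lemma 1 shows that $\theta$ solves (1). It is adapted by (iii), and $\theta(0)=\theta_0$ in case (A).

**The estimates.** The bounds in (C) follow from (ii), (13) and Lemma 5. Moreover,
$$
\|\theta-Z-h\|_{C([T,T+1];\mathcal B^{-1/2-\delta})}\lesssim_\delta c+N^{-\delta}K_T ,
$$
and $K_T$ does not depend on $N$. The last assertion of (C) thus holds for one large $N$ and all $c$ in some interval $(0,c_0]$.

**Non-Gaussianity and non-uniqueness.** Fix $t$, with $t>0$ in case (A). We have $\mathbf EX(t)>0$. Also $X(t)$ is arbitrarily small with positive probability, because Brownian motion stays in any given neighbourhood of $0$ on a bounded interval with positive probability. Thus $X(t)$ is bounded and non-constant, so it is not Gaussian. By (i),
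$$
\langle\theta(t),\cos x_1\rangle=\langle Z(t)+h,\cos x_1\rangle+2\pi^2c\,X(t).
$$
The first summand is a function of $\theta_0$ and $\langle B,\cos x_1\rangle$, so it is independent of $X(t)$. By Cramér's theorem, $\theta(t)$ is not Gaussian. Furthermore, $\mathbf E\arctan\langle\theta(t),\cos x_1\rangle$ is strictly increasing in $c$. Different values of $c$ therefore give different laws.

**Stationarity and ergodicity.** In case (B), write $S_tB=B(\cdot+t)-B(t)$. The processes $Z$ and $X$ are measurable functionals of $B$ that commute with time shifts. By (iii), so is $\theta=\Phi(B)$. That is, for each $t$,
$$
S_t(\Phi(B),B)=(\Phi(S_tB),S_tB)\quad\text{almost surely.}
$$
The shifts preserve the law of $B$. They are also mixing: two events that depend on increments in bounded intervals become independent after a large shift, and such events approximate all others. By the displayed identity, invariance and mixing pass to the law of $(\Phi(B),B)$. In particular, an invariant Borel set of paths has probability equal to its own square, hence $0$ or $1$. This proves the theorem. ∎

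## 5. Comparison with the estimates of [HLZZ]

Parts (A) and (B) contain [HLZZ, Theorem 1.2]. Our $\beta$, $Z$ and $p$ are their $\gamma_1$, $\Lambda z$ and $2r$. Part (C) contains the estimates of their Theorems 7.1 and 8.5, except that it states time regularity for $\theta-Z$ instead of $\theta$.

Their proof, like ours, bounds $\theta-Z$ in $C^{1/2}\mathcal B^{-1-\delta}$; see their (7.4). So in both constructions $\theta$ has exactly the time regularity of $Z$ in the spaces $C^{1/2-\kappa}\mathcal B^{-1-\delta}$, $0<\kappa<1/2$. For $\eta\ge0$, Lemma 5 and (C) bound $\theta$ in this space, with the same uniform moments, whenever $\delta+\beta\kappa>\alpha$. This covers their Theorem 8.5 (take $\delta=\rho$, $\kappa=1/4$), and all $\delta,\kappa$ when $\alpha=0$.

Their Theorem 7.1 is printed with arbitrary $\delta,\kappa>0$. For $\alpha>0$ some restriction is necessary, as the following argument shows.

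Let $\theta$ be any solution in $L^\infty([4,5];\dot H^{-1/2})$, and suppose $\delta+4\kappa<\alpha$. Project $\theta(4+m^{-4})-\theta(4)$ onto $|k|\le m$ and measure it in $\dot H^{-1-\delta}$. By Lemma 1 the drift has Fourier coefficients $O(|k|^2)$, so it contributes $O(m^{-2})$. By Chebyshev's inequality, the noise contributes at least a constant times $m^{-2+\alpha-\delta}$, with probability tending to $1$ as $m\to\infty$. Membership in $C^{1/2-\kappa}\mathcal B^{-1-\delta}$ would bound the total by $O(m^{-2+4\kappa})$, a contradiction.
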